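\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\def\RR{\mathbb{R}}
\def\TT{\mathbb{T}^d}
\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\cH{\mathcal{H}}
\def\cD{\mathcal{D}}
\def\cT{\mathcal{T}}
\def\e{\varepsilon}
\def\wh{\widehat}

\begin{document}

\title{Small ball asymptotics for nonlinear heat equations with spatially homogeneous noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the probability that the solution of a stochastic heat equation with multiplicative noise on the $d$-dimensional torus stays uniformly within $\e$ of zero. For space-time white noise we show that its logarithm has order $\e^{-6}$ for every bounded nondegenerate coefficient. This removes the smallness condition on the Lipschitz constant in a theorem of Athreya, Joseph and Mueller. If the coefficient is continuous in the unknown, we also obtain the exact limit. For covariances of Riesz type and Lipschitz coefficients we find the exact limit when $d=1$ and the exact order when $d=2$. When $d\ge3$ we find the smallest and largest possible exponents, and they differ.
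\end{abstract}

\section{Introduction}

We are concerned with the equation
\begin{equation}\label{Eq}
\partial_tu=\tfrac12\Delta u+b(t,x,u)+\sigma(t,x,u)\dot W(t,x),\qquad u(0,\cdot)=0,
\end{equation}
on $D=[0,T]\times\TT$, where $\TT=\RR^d/\mathbb Z^d$. The drift $b$ is bounded and $\sigma$ lies between two positive constants. The Gaussian noise is white in time. In space it is either white, in which case $d=1$ and we set $\beta=1$, or its covariance behaves like $|x|^{-\beta}$ with $0<\beta<2\wedge d$. The small ball problem asks for the behavior, as $\e\to0$, of
\begin{equation}\label{Phi}
\Phi(\e)=-\log\PP\Big\{\sup_D|u|<\e\Big\}.
\end{equation}
For Gaussian fields there is a rich theory of such questions (see \cite{LS}), but its main tools do not apply once $\sigma$ depends on $u$.

Athreya, Joseph and Mueller \cite{AJM} treated white noise, with $\sigma$ Lipschitz in $u$. They proved that $\Phi(\e)$ has order $\e^{-6}$ if the Lipschitz constant is small enough. For a general Lipschitz constant their upper bound on $\Phi$ has order $\e^{-6-\delta}$, for any $\delta>0$. Their work was followed by estimates for H\"older seminorms \cite{FJK}, for H\"older coefficients \cite{Han}, and for colored noise \cite{Ch1,Ch2}; see also \cite{HL} for bounded domains. Khoshnevisan, Kim and Mueller \cite{KKM} found a small ball constant in a different regime, that of moderate deviations over a short time at one spatial point. To our knowledge, three questions have remained open. Is the order $\e^{-6}$ valid without the smallness condition? Does $\e^6\Phi(\e)$ converge? What is the correct exponent for colored noise?

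Our aim is to answer these questions. Put
\[
Q=\frac{2(d+2)}{2-\beta},\qquad \gamma_*=\frac{d-\beta}{2-\beta},
\]
so that $Q=6$ and $\gamma_*=0$ for white noise. Let $\omega(\e)$ be the supremum of $|\sigma(t,x,y)-\sigma(t,x,0)|$ over $(t,x)\in D$ and $|y|\le\e$. We prove that $\Phi(\e)\le C\e^{-Q}$ with no regularity of $\sigma$ at all, and that this order is exact if $\omega(\e)=O(\e^{\gamma_*})$. For white noise the latter condition is empty. If $\omega(\e)=o(\e^{\gamma_*})$, we prove that
\begin{equation}\label{main}
\lim_{\e\to0}\e^Q\Phi(\e)=\lambda\int_D\sigma(t,x,0)^Q\,dt\,dx,
\end{equation}
where $\lambda\in(0,\infty)$ depends only on $d$ and $\beta$. The exponent $\gamma_*$ cannot be lowered. In particular, the order is $\e^{-Q}$ for all coefficients that are Lipschitz in $u$ if and only if $d\le2$.

One step of our lower bound on $\Phi$ parallels the method used by Hu, Huang, Nualart and Sun \cite{HHNS} for the joint density at finitely many points. They consider kernels localized near the points during a short time, freeze $\sigma$, and bound the Gram matrix from below by its diagonal. For positivity of the density they translate the noise along these kernels, following Bally and Pardoux \cite{BP}. We need such a Gram matrix bound for about $\e^{-Q}$ space-time points at once. For colored noise the off-diagonal entries are then no longer summable, and we bound the Gram matrix by duality. For the upper bound we translate the noise by an adapted control, which cancels the large scales of the solution together with those rare small-scale fluctuations that exceed a threshold. Its cost is estimated from moments of increments alone. This is why no condition on a Lipschitz constant appears.

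Section 2 collects the hypotheses and some standard facts. The order of $\Phi$ is found in Section 3, and \eqref{main} is proved in Section 4. Section 5 treats white noise and the Riesz and Bessel kernels, and shows that $\gamma_*$ is optimal.

\section{Preliminaries}

Fix $T\ge1$ and a filtered probability space satisfying the usual conditions. Let $0<\beta<2$ and $\beta\le d$. The spatial covariance is subject to the following hypothesis.

\medskip
({\bf H1}) $f$ is a finite nonnegative measure on $\TT$ whose Fourier coefficients $\mu_k$ are positive and satisfy $\mu_k|2\pi k|^{d-\beta}\to1$ as $|k|\to\infty$.
\medskip

Set $\|\varphi\|_{\cH}^2=\int\varphi\,(f*\varphi)\,dx=\sum_k\mu_k|\hat\varphi(k)|^2$. By a \emph{noise} we mean a cylindrical Wiener process in $\cH$ relative to the given filtration, and stochastic integrals are those of \cite{Da}. We write
\[
\alpha=1-\frac\beta2,\qquad s=\frac{d-\beta}2,
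\]
so that $Q=(d+2)/\alpha$, $\gamma_*=s/\alpha$ and $2s+4-2\alpha=d+2$.

Let $L=\partial_t-\frac12\Delta$ and let $\Gamma$ be its fundamental solution on $\TT$. Points of $D$ are denoted by $z=(t,x)$, and $\rho(z,z')=|t-t'|^{1/2}+|x-x'|$. Functions on $D$ are extended by zero to $t<0$. Convolutions with $f$ are in space, and the others are in space and time unless indicated. The norms $\|\cdot\|_\infty$ and $\|\cdot\|_{L^p}$ refer to $D$, while $\|\cdot\|_p$, for $p<\infty$, is the norm of $L^p(\Omega)$.

For a noise $W$ and a bounded predictable field $v$, put
\[
M^v(z)=\int_D\Gamma(z-z')v(z')W(dz'),\qquad Z=M^1 .
\]
We work with a class of fields that contains all mild solutions of \eqref{Eq}, including those that are weak in the probabilistic sense.

\medskip
({\bf H2}) $u=M^\sigma+\Gamma*b$, where $\sigma$ and $b$ are predictable fields with $0<c_1\le\sigma\le c_2$ and $|b|\le c_2$.

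\medskip
({\bf H3}) There are a deterministic measurable function $\sigma_0:D\to[c_1,c_2]$ and numbers $\omega(\e)\ge0$ such that $|\sigma(z)-\sigma_0(z)|\le\omega(\e)$ whenever $|u(z)|\le\e$.
\medskip

Hypothesis ({\bf H3}) always holds with $\omega\equiv c_2$. We define $\Phi$ by \eqref{Phi}. Replacing $\sigma$ by $\sigma_0$ after the first time that $\sup_x|u(t,x)|$ reaches $\e$ does not change the event $\{\|u\|_\infty<\e\}$. So, when estimating $\Phi(\e)$, we may assume that
\begin{equation}\label{freeze}
|\sigma-\sigma_0|\le\omega(\e)\quad\text{on all of }D.
\end{equation}

Since $f\ge0$, we have $\|v\varphi\|_{\cH}^2\le\sup|v|^2\,\sup(f*|\varphi|)\int|\varphi|\,dx$. Also $f*\Gamma(\tau)\le C\tau^{-\beta/2}$ for bounded $\tau$, by ({\bf H1}). Take for $\varphi$ the difference of the heat kernels based at $z$ and $z'$. By the usual bounds on derivatives of $\Gamma$, a time lag $\tau\ge\rho^2$ contributes at most $C\rho^2\tau^{-1-\beta/2}$. Smaller lags contribute $C\rho^{2-\beta}$ in total. Burkholder's inequality therefore gives, uniformly in $T$,
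\begin{equation}\label{holder}
\|M^v(z)-M^v(z')\|_p\le C_p\sup|v|\,\rho(z,z')^\alpha,\qquad\rho(z,z')\le2.
\end{equation}

Fix a smooth $\phi\ge0$ with integral one and compact support in $(\frac12,1)\times\{|x|<\frac14\}$. For $0<r\le1$ let
\[
\phi_r(t,x)=r^{-d-2}\phi(t/r^2,x/r),\qquad K_r=L\phi_r .
\]
Convolution with these kernels at time $t$ uses only times before $t-r^2/2$. We have $\int K_r=0$, $\int|K_r|\le Cr^{-2}$ and $\Gamma*K_r=\phi_r$. By the stochastic Fubini theorem,
\[
K_r*M^v(z)=\int_D\phi_r(z-z')v(z')W(dz').
\]
Let $\psi$ be $\phi_r$ or one of the kernels $r^{|\nu|}\partial_x^\nu\phi_r$. Comparison with $r^{-2}\Gamma(r^2,\cdot)$ shows that $f*|\psi|\le Cr^{2\alpha-4}$. Hence, if $|v|\le\bar v$ with $\bar v$ deterministic,
\begin{equation}\label{var}
\Big\|\int_D\psi(z-z')v(z')W(dz')\Big\|_p^2\le C_p\,r^{2\alpha-4}\,\|\bar v\|_\infty\,(|\psi|*\bar v)(z).
\end{equation}

The Cameron--Martin norm of a function $h$ on $D$ is given by
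\[
|h|_*^2=\int_0^T\sum_k\mu_k^{-1}|\hat h(t,k)|^2dt .
\]
It is dual to the norm of $L^2([0,T];\cH)$. By ({\bf H1}), for every $r\le1$,
\begin{equation}\label{CM}
c\|h\|_{L^2}\le|h|_*\le Cr^{-s}\sum_{|\nu|\le d}r^{|\nu|}\|\partial_x^\nu h\|_{L^2}.
\end{equation}
Moreover $|\phi_r*h|_*\le|h|_*$.

We shall use three known facts on translations of the noise. In the first two, $\wh W=W-h\,dt\,dx$.

\medskip
(a) If $h$ is predictable and $|h|_*$ is bounded, Girsanov's theorem provides $\wh\PP\sim\PP$ under which $\wh W$ is a noise. The relative entropy of $\wh\PP$ is $\frac12\wh\EE|h|_*^2$, so every event $A$ satisfies
\begin{equation}\label{ent}
-\wh\PP(A)\log\PP(A)\le\tfrac12\wh\EE|h|_*^2+\log2 .
\end{equation}

(b) If $\PP(A)>0$ and $\wh\PP=\PP(\cdot\,|A)$, there is a predictable $h$ such that $\wh W$ is a noise under $\wh\PP$ and $\wh\EE|h|_*^2\le-2\log\PP(A)$. This is F\"ollmer's entropy bound for the Girsanov drift (see \cite{Le}).

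(c) If $F$ is a bounded Borel function of the noise, then
\[
-\log\EE e^{-F(W)}=\inf_h\EE\big[F(W+h\,dt\,dx)+\tfrac12|h|_*^2\big],
\]
where $h$ ranges over the predictable functionals of $W$ with bounded norm (see \cite{BD}).

\section{Order of the small ball probability}

This section is devoted to the following two-sided estimate.

\begin{theorem}\label{order}
Under ({\bf H1})--({\bf H3}) there are positive constants $c$, $C$ and $\e_0$, depending only on $f$, $c_1$ and $c_2$, such that for all $T\ge1$ and $\e\le\e_0$,
\[
c\,T\e^{-Q}\min\Big\{1,\frac{\e^{2\gamma_*}}{\omega(\e)^2}\Big\}\le\Phi(\e)\le C\,T\e^{-Q}.
\]
\end{theorem}

\begin{remark}\label{systems}
For white noise, the choice $\omega\equiv c_2$ gives $cT\e^{-6}\le\Phi(\e)\le CT\e^{-6}$ under ({\bf H2}) alone. The same bounds hold for systems in which $\sigma$ is a predictable matrix, bounded and with bounded inverse. Indeed, in Step 1 below one applies Lemma \ref{thr} to each component and takes $h=\sigma^{-1}g$. In Step 3 the required lower bound on the variance is It\^o's isometry.
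\end{remark}

We prepare the proof with a criterion and two constructions. Given a noise $\wh W$ under a measure $\wh\PP$, let $\wh M$ and $\wh Z$ denote the fields $M^\sigma$ and $M^1$ built from $\wh W$. A \emph{strategy} is a measurable rule that produces a control $h$ with $|h|_*<\infty$ and has a delay $\tau>0$. This means that $h$ on $[0,t]$ is determined by $(\sigma,b)$ on $[0,t]$ and by $(\wh W,\wh M,\wh Z)$ on $[0,t-\tau]$.

\begin{lemma}\label{crit}
Suppose that a strategy satisfies
\[
\wh\EE|h|_*^2\le2H,\qquad\wh\PP\big\{\|\wh M+\Gamma*(\sigma h+b)\|_\infty<\e\big\}\ge q>0
\]
for every $\wh\PP\sim\PP$ and every noise $\wh W$ under $\wh\PP$. Then $\Phi(\e)\le(H+\log2)/q$.
\end{lemma}

\begin{proof}
Let $h^N$ be the output of the rule, switched off when its accumulated squared norm reaches $N$. Because of the delay, the equations
\[
\wh W=W-h^Ndt\,dx,\qquad\wh M=M^\sigma-\Gamma*(\sigma h^N),\qquad\wh Z=Z-\Gamma*h^N
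\]
can be solved on consecutive intervals of length $\tau$, and the resulting $h^N$ is predictable. Take $\wh\PP$ from (a). Then $\wh W$ is a noise, and $\wh M$, $\wh Z$ are the stochastic integrals associated with it. Outside an event of $\wh\PP$-probability at most $2H/N$ we have $h^N=h$, and so $u=\wh M+\Gamma*(\sigma h+b)$. Apply \eqref{ent} and let $N\to\infty$.
\end{proof}

A control $h$ creates the drift $\sigma h$. For colored noise we cannot obtain a given drift $g$ by taking $h=g/\sigma$, since this function is too rough. We divide approximately instead, by a feedback of the kind used in \cite{AT}.

\begin{lemma}\label{div}
Let $\sigma:D\to[c_1,c_2]$ be measurable, $\e\le1$ and $\ell=\e^{1/\alpha}$. To every bounded $g$ one can associate a function $h=\cD_\e g$, depending measurably and without anticipation on $(g,\sigma)$, such that, with $\bar g=\ell^{2-\alpha}g$,
\[
\|\Gamma*(\sigma h-g)\|_\infty\le\e,\qquad|h|_*^2\le C\e^{-Q}\int_D\big(|\bar g|^2+|\bar g|^{2s+4}\big)dz .
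\]
\end{lemma}

\begin{proof}
Fix $r\le1$. Let $J$ be a smooth spatial mollification at scale $\vartheta r$, where $\vartheta$ is a small constant. Solve the linear equation $Lw=-r^{-2}\sigma Jw-g$ with $w(0)=0$, and put $h=-r^{-2}Jw$. Then $w=\Gamma*(\sigma h-g)$. Setting $F=r^{-2}\sigma(w-Jw)-g$ and $\Gamma^r=e^{-c_2t/r^2}\Gamma$, we can write
\[
w=\Gamma^r*\big(F+r^{-2}(c_2-\sigma)w\big).
\]
We have $\int\Gamma^r\le r^2/c_2$ and $\int|\nabla\Gamma^r|\le Cr$. For $p\in\{2,\infty\}$, Young's inequality gives first $\|w\|_{L^p}\le r^2\|F\|_{L^p}/c_1$ and then $\|\nabla w\|_{L^p}\le Cr\|F\|_{L^p}$. It follows that $\|F\|_{L^p}\le C\vartheta\|F\|_{L^p}+\|g\|_{L^p}$. Choose $\vartheta$ with $C\vartheta\le\frac12$. Using \eqref{CM}, we get
\begin{equation}\label{onescale}
\|\Gamma*(\sigma h-g)\|_\infty\le Cr^2\|g\|_\infty,\qquad|h|_*\le Cr^{-s}\|g\|_{L^2}.
\end{equation}

Now split $g$ into $g_0=g{\bf 1}_{\{|\bar g|\le1\}}$ and $g_n=g{\bf 1}_{\{2^{n-1}<|\bar g|\le2^n\}}$, $n\ge1$. Apply the above to $g_n$ with $r=c\ell2^{-n}$, and let $\cD_\e g$ be the sum of the controls. By \eqref{onescale} the errors add up to at most $Cc^2\e\sum2^{-n}$, which is below $\e$ for small $c$. Finally,
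\[
|\cD_\e g|_*^2\le C\ell^{2\alpha-4-2s}\Big(\sum_n2^{ns}\|\bar g_n\|_{L^2}\Big)^2\le C\e^{-Q}\sum_n2^{2n(s+1)}\|\bar g_n\|_{L^2}^2,
\]
which gives the second bound.
\end{proof}

The next lemma shows that the small scales of a field can be cancelled, up to $\e$, by a weak drift.

\begin{lemma}\label{thr}
Let $\e,\theta,\eta\in(0,1]$, $\ell=\e^{1/\alpha}$ and $r=\theta\ell$. Consider continuous fields $Y$ with $Y(0,\cdot)=0$ and $\|Y(z)-Y(z')\|_p\le A_p\rho(z,z')^\alpha$ for $\rho(z,z')\le2r$ and all $p$. There is a rule $Y\mapsto\cT Y$, with a positive delay and common to all these fields, such that $\cT Y$ is continuous and
\[
\PP\big\{\|Y-\phi_r*Y-\Gamma*\cT Y\|_\infty>\e\big\}\le\frac\eta4,\qquad\ell^{2-\alpha}\|\cT Y(z)\|_p\le C_p\theta .
\]
The constants $C_p$ do not depend on $\e$, $\theta$, $\eta$ or $T$.
\end{lemma}

\begin{proof}
Let $r_j=2^{-j}r$ and $Y_j=\phi_{r_j}*Y$. Let $\e_j=c\e2^{-j\alpha/2}$, with $c$ such that $\sum_{j\ge1}\e_j=\e/4$. Choose a smooth function $\Theta$ with $\Theta=0$ on $[-1,1]$, $\Theta(y)=y$ for $|y|\ge2$, and $|\Theta(y)-y|\le2$. Define
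\[
U_j=\frac{Y_j-Y_{j-1}}{\e_j},\qquad V=\sum_{j=1}^m\e_j\Theta(U_j),\qquad\cT Y=LV .
\]
The delay is $r_m^2/2$. We have $\Gamma*\cT Y=V$ and $|Y_m-Y_0-V|\le\e/2$. By Kolmogorov's criterion we can fix $m$, the same for all $Y$, so that $\PP\{\|Y-Y_m\|_\infty>\e/2\}\le\eta/4$. This proves the first assertion.

The kernel $\phi_{r_j}-\phi_{r_{j-1}}$ and its derivatives have integral zero. Hence $U_j$, $r_j\nabla U_j$ and $r_j^2LU_j$ have $L^p(\Omega)$ norms at most $C_pa_j$, where $a_j=\theta^\alpha2^{-j\alpha/2}$. The function
\[
L\Theta(U_j)=\Theta'(U_j)LU_j-\tfrac12\Theta''(U_j)|\nabla U_j|^2
\]
vanishes unless $|U_j|\ge1$. By the H\"older and Markov inequalities, its $L^p(\Omega)$ norm is at most $C_{p,n}r_j^{-2}a_j^n$ for every $n$. With $n=6/\alpha$ we obtain
$\ell^{2-\alpha}\|\cT Y(z)\|_p\le C_p\sum_j\theta^{-2}4^j\theta^62^{-3j}\le C_p\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{order}]
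Put $\ell=\e^{1/\alpha}$ and $A=\{\|u\|_\infty<\e\}$.

{\it Step 1}. We start with the upper bound. Take $\cT$ from Lemma \ref{thr} with $\theta=\eta=1$; it applies to $\wh M$ by \eqref{holder}. Consider the strategy
\[
h=\cD_\e g,\qquad g=-b-K_\ell*\wh M-\cT\wh M .
\]
By \eqref{var} and Lemma \ref{thr}, $\ell^{2-\alpha}\|g(z)\|_p\le C_p$. Thus $\wh\EE|h|_*^2\le CT\e^{-Q}$ by Lemma \ref{div}. Furthermore,
\[
\wh M+\Gamma*(\sigma h+b)=\big[\wh M-\phi_\ell*\wh M-\Gamma*\cT\wh M\big]+\Gamma*(\sigma h-g)
\]
has norm at most $2\e$ with probability at least $3/4$. Lemma \ref{crit} gives $\Phi(3\e)\le CT\e^{-Q}$. In particular $\PP(A)>0$.

{\it Step 2}. We next bound a Gram matrix, uniformly in its size. Let $1/r$ be an integer, and let $z_1,\dots,z_N$ be the points of $D$ of the form $(jr^2,kr)$ with $j\ge1$ and $k\in\mathbb Z^d$. Then $N\ge\frac12Tr^{-d-2}$. The functions $\varphi_i=r^{2-\alpha}\phi_r(z_i-\cdot)$ have disjoint supports, and therefore
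\begin{equation}\label{bessel}
\sum_i\Big(\int_D\varphi_i\,g\,dz\Big)^2\le Cr^{-2s}\|g\|_{L^2}^2 .
\end{equation}
We claim that for every bounded measurable $v\ge c_1$ and every $y\in\RR^N$,
\begin{equation}\label{gram}
\int_0^T\Big\|v\sum_iy_i\varphi_i\Big\|_{\cH}^2dt\ge c_0|y|^2 ,
\end{equation}
where $c_0>0$ depends only on $f$ and $c_1$.

Indeed, fix a smooth function supported in $(0,1)\times(-\frac12,\frac12)^d$ and equal to one on the support of $\phi$. Its rescaled, reflected translates $\psi_i$ have disjoint supports, and $\psi_i=1$ on the support of $\varphi_i$. For $k=\sum y_i\psi_i$, inequality \eqref{CM} gives $|k|_*\le Cr^{2-\alpha}|y|$. On the other hand,
\[
\int_Dk\,v\sum_iy_i\varphi_i\,dz\ge c_1r^{2-\alpha}|y|^2 .
\]
Now \eqref{gram} follows by duality.

{\it Step 3}. Consider the random vector $\xi$ with components
\[
\xi_i=\int_D\varphi_i\sigma\,dW=r^{2-\alpha}(K_r*u-\phi_r*b)(z_i).
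\]
On $A$ we have $|\xi_i|\le C(\e r^{-\alpha}+r^{2-\alpha})$. Let $\eta>0$ be a small constant depending only on $c_0$. Take $r\in[C_1\ell,2C_1\ell]$, with $C_1$ large and $\e$ small, so that $|\xi|\le\eta\sqrt N$ on $A$. Then $N\ge cT\e^{-Q}$ and $r^{2s}\ge\e^{2\gamma_*}$.

Let $\wh\PP=\PP(\cdot\,|A)$ and take $h$ from (b). We have
\[
\xi_i=\int_D\varphi_i\sigma\,d\wh W+\int_D\varphi_i\sigma h\,dz .
\]
By \eqref{gram} the first term has second moment at least $c_0$ under $\wh\PP$. Using \eqref{bessel} and \eqref{CM} for the second term, we find $c_0N\le2\eta^2N+Cr^{-2s}\Phi(\e)$. Hence $\Phi(\e)\ge cNr^{2s}$. For any fixed $\omega_0>0$, this proves the lower bound in the case $\omega(\e)\ge\omega_0$.

{\it Step 4}. Suppose now that $\omega=\omega(\e)<\omega_0$, and assume \eqref{freeze}. Under $\PP$ the vector with components $\xi^0_i=\int_D\varphi_i\sigma_0\,dW$ is Gaussian. By \eqref{gram} its density is at most $(2\pi c_0)^{-N/2}$. For small $\eta$ it follows that
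\[
\PP\{|\xi^0|\le2\eta\sqrt N\}\le(C\eta)^N\le\tfrac12e^{-N}.
\]
From \eqref{var}, \eqref{bessel} and (b) we also get
\[
\wh\EE|\xi-\xi^0|^2\le C\omega^2\big(N+r^{-2s}\Phi(\e)\big).
\]
Choose $\omega_0$ with $C\omega_0^2\le\eta^2/4$. Then either $\Phi(\e)\ge cNr^{2s}/\omega^2$, or the right-hand side is at most $\eta^2N/2$. In the second case $\wh\PP\{|\xi^0|\le2\eta\sqrt N\}\ge\frac12$, so that $\PP(A)\le e^{-N}$. The lower bound holds in both cases.
\end{proof}

\section{Existence of the small ball constant}

From now on $T$ is fixed and constants may depend on it. Our second result identifies the limit. Note that $\sigma_0$ is only assumed to be measurable.

\begin{theorem}\label{const}
There is a constant $\lambda\in(0,\infty)$, depending only on $d$ and $\beta$, with the following property. If ({\bf H1})--({\bf H3}) hold with $\omega(\e)=o(\e^{\gamma_*})$, then
\[
\lim_{\e\to0}\e^Q\Phi(\e)=\lambda\int_D\sigma_0(z)^Qdz .
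\]
If only $\omega(\e)\to0$, the right-hand side is still an upper bound for $\limsup\e^Q\Phi(\e)$.
\end{theorem}

We first recall what we need about Gaussian measures. For a continuous centered Gaussian field $X$ on a compact set $E$, let
\[
\Psi(X,E,\e)=-\log\PP\Big\{\sup_E|X|\le\e\Big\}.
\]

(i) Closed convex symmetric sets are positively correlated under a centered Gaussian measure \cite{Ro}. In particular, for jointly Gaussian $X$ and $Y$,
\begin{equation}\label{tri}
\Psi(X+Y,E,\e+\e')\le\Psi(X,E,\e)+\Psi(Y,E,\e').
\end{equation}
Call $Y$ \emph{negligible} if $\Psi(Y,E,\e)=o(\e^{-Q})$. By \eqref{tri}, adding a negligible field changes neither the upper nor the lower limit of $\e^Q\Psi$. This use of correlation inequalities is due to Li \cite{Li}.

(ii) Suppose that the variances of $X$ are at most $C_0$. Suppose also that, for $v\le1$, the set $E$ is covered by at most $n(v)$ balls of radius $v$ in the metric $\|X(z)-X(z')\|_2$, where $2n(v)\le n(v/2)\le2^Qn(v)$. Then $\Psi(X,E,\e)\le Cn(\e)$ for $\e\le1$, with $C$ depending only on $C_0$ and $Q$. This is Talagrand's bound (see \cite[Section 7]{Led}), with (i) used to pass from the oscillation to the supremum. Taking $n(v)=\delta v^{-Q}+C_\delta v^{-1}$, we see that a field whose covering numbers are $o(v^{-Q})$ is negligible.

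(iii) Let $\mathcal K=\{\Gamma*k:|k|_*\le1\}$ be the unit ball of the Cameron--Martin space of $Z$. It is compact in $C(D)$. Kuelbs and Li \cite{KL} showed that $R\mathcal K$ is covered by at most $\exp(R^2/2+\Psi(Z,D,v))$ balls of radius $2v$. Taking $R=v^{-Q/2}$ and using Theorem \ref{order}, we see that for small $v$ the set $\mathcal K$ is covered by $\exp(Cv^{-2Q/(Q+2)})$ balls of radius $v$.

\begin{proof}[Proof of Theorem \ref{const}]
In the first two steps we prove that, for every positive continuous function $a$ on $D$,
\begin{equation}\label{gauss}
\lim_{\e\to0}\e^Q\Psi(aZ,D,\e)=\lambda\int_Da^Qdz .
\end{equation}
As in the one-parameter case \cite{LL}, the limit comes from scaling and approximate additivity. The other steps transfer \eqref{gauss} to $u$.

{\it Step 1}. We construct $\lambda$. Let $\chi$ be smooth, even in $x$, supported in $(-1,1)^{1+d}$ and equal to one near the origin. Let $p$ be the heat kernel on $\RR^d$, extended by zero to $t\le0$. For $\kappa\le1$ put $p^\kappa(t,x)=\chi(t/\kappa^2,x/\kappa)p(t,x)$. If $s=0$, let $q^\kappa=\delta_0$. Otherwise let $q^\kappa(x)=c_s|x|^{s-d}\chi(0,x/\kappa)$, where $c_s|x|^{s-d}$ has Fourier transform $|\xi|^{-s}$. In both cases $|\xi|^s\hat q^\kappa(\xi)\to1$ as $|\xi|\to\infty$.

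Let $X^\kappa$ be the convolution of white noise on $\RR^{1+d}$ with the kernel $p^\kappa*_xq^\kappa$, where $*_x$ denotes spatial convolution. This field is stationary, and its range of dependence is at most $\kappa^2$ in time and $4\kappa$ in each space coordinate. Moreover, $X^{\kappa r}(r^2t,rx)$ has the same law as $r^\alpha X^\kappa(t,x)$.

For $\frac12\le\kappa\le1$, the kernel of $X^1-X^\kappa$ is
\[
(p^1-p^\kappa)*_xq^1+p^\kappa*_x(q^1-q^\kappa).
\]
Both differences are smooth and compactly supported. So this kernel is bounded, compactly supported and Lipschitz on $\{t>0\}$, and the increments of $X^1-X^\kappa$ are at most $C\min\{1,\rho\}$ in $L^2(\Omega)$. By scaling and summation over dyadic scales, for every $\kappa\le1$ the increments of $X^1-X^\kappa$ are at most $C\min\{\rho^\alpha,\kappa^{\alpha-1}\rho\}$, and those of $X^\kappa$ are at most $C\rho^\alpha$. Write $I_r=[0,r^2]\times[0,r]^d$. From (ii) we get, for $v\le1$,
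\begin{equation}\label{tail}
\Psi(X^\kappa,I_1,v)\le Cv^{-Q},\qquad\Psi(X^1-X^\kappa,I_1,v)\le C(v\kappa^{1-\alpha})^{-d-2}.
\end{equation}
Since $Q>d+2$, the upper and lower limits $\overline\lambda$ and $\underline\lambda$ of $\e^Q\Psi(X^\kappa,I_1,\e)$ are finite and independent of $\kappa$.

Fix $\kappa,\eta,\e\in(0,1)$. As $r\to0$, the box $I_1$ contains $N_r\ge(1-o(1))(1+4\kappa)^{-d-1}r^{-d-2}$ translates of $I_r$ on which the restrictions of $X^{\kappa r}$ are independent. By scaling, \eqref{tri} and \eqref{tail},
\begin{align*}
N_r\Psi\big(X^\kappa,I_1,(1+\eta)\e\big)&\le\Psi\big(X^{\kappa r},I_1,(1+\eta)\e r^\alpha\big)\\
&\le\Psi(X^1,I_1,\e r^\alpha)+C_{\kappa,\eta}(\e r)^{-d-2}.
\end{align*}
Multiply by $\e^Qr^{d+2}=(\e r^\alpha)^Q$ and take the lower limit as $r\to0$. This gives
\[
(1+4\kappa)^{-d-1}\e^Q\Psi\big(X^\kappa,I_1,(1+\eta)\e\big)\le\underline\lambda+C_{\kappa,\eta}\e^{Q-d-2}.
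\]
Letting $\e\to0$ and then $\kappa,\eta\to0$, we obtain $\overline\lambda\le\underline\lambda$. Call the common value $\lambda$. By scaling,
\begin{equation}\label{box}
\lim_{\e\to0}\e^Q\Psi(X^\kappa,I_r,\e)=\lambda r^{d+2},\qquad\kappa\le r\le1.
\end{equation}

{\it Step 2}. We pass to the torus. For small $\kappa$, define $\widetilde X^\kappa$ in the same way from a white noise on $\RR\times\TT$. On small boxes it has the law of $X^\kappa$. Realize $W$ by multiplying the $k$th spatial Fourier coefficient of this white noise by $\sqrt{\mu_k}$. On $D$, the difference $Z-\widetilde X^\kappa$ is then a sum of three fields.

The first is the analogue of $Z$ with spectral weights $(\sqrt{\mu_k}-\hat q^\kappa(2\pi k))^2=o(\mu_k)$. Finitely many modes have increments $O(\rho)$, so this field has increments $o(\rho^\alpha)$ in $L^2(\Omega)$. The second is produced by the smooth kernel $\Gamma-p^\kappa$ and has increments $O(\rho)$. The third is, up to sign, the contribution of negative times to $\widetilde X^\kappa$. Its increments are $O(\rho^\alpha)$ on $D$, and $O(\rho)$ on $\{t\ge t_0\}$ for each $t_0>0$. Thus $Z-\widetilde X^\kappa$ has covering numbers $o(v^{-Q})$ and is negligible. Consequently we may replace $Z$ by $\widetilde X^\kappa$ in both the upper and the lower limit of $\e^Q\Psi(aZ,D,\e)$.

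Tile $\RR\times\TT$ by translates $E_i$ of $I_r$, where $1/r$ is a large integer. By (i) and \eqref{box}, the upper limit is at most $\lambda r^{d+2}\sum\max_{E_i\cap D}a^Q$, summed over the boxes that meet $D$. For the lower limit, shrink each $E_i\subset D$ to a concentric translate of $I_{r'}$, with $r'<r$. Take $\kappa$ so small that the restrictions of $\widetilde X^\kappa$ to these boxes are independent. The lower limit is then at least $\lambda(r')^{d+2}\sum_{E_i\subset D}\min_{E_i}a^Q$. Letting $r'\to r$ and $r\to0$ proves \eqref{gauss}. Theorem \ref{order}, applied with $\sigma\equiv1$, shows that $\lambda>0$.

{\it Step 3}. We fix the parameters for the comparison with $u$, assuming $\omega(\e)\to0$. Let $\eta\in(0,\frac14)$, $\theta\le1$ and $\delta\le\eta$. Choose a smooth $a:D\to[c_1,c_2]$ with $\|a-\sigma_0\|_{L^1}\le\delta$. Set
\[
\ell=(\eta\e)^{1/\alpha},\qquad r=\theta\ell,\qquad R=\eta^2\e^{-Q/2}.
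\]
We use Lemmas \ref{div} and \ref{thr} with $\eta\e$ in place of $\e$, and we write $\cD=\cD_{\eta\e}$. We apply the reduction \eqref{freeze} at radius $(1+3\eta)\e$ in Step 4 and at radius $\e$ in Step 5. Denote the resulting bound on $|\sigma-\sigma_0|$ by $\omega$, and put
\[
e(z)=|a(z)-\sigma_0(z)|+\omega+2r\,{\rm Lip}(a).
\]
For small $\e$ the function $e$ is bounded by $c_2+1$, and $\|e\|_{L^1}\le\delta+o(1)$.

In each of the next two steps we shall meet a field $g$ that satisfies, for all $p$ and uniformly in $z$,
\begin{equation}\label{small}
\ell^{2-\alpha}\|g(z)\|_p\le C_p\theta+C_{p,\eta,\theta}\Big(e(z)+\sqrt{\phi_r*e(z)}\Big)+o(1),
\end{equation}
with constants that do not depend on $a$. By Lemma \ref{div}, the expectation of $|\cD g|_*^2$ is then at most $C(\eta\e)^{-Q}(\theta^2+C_{\eta,\theta}\delta+o(1))$. We choose first $\theta$ and then $\delta$ so that, for all small $\e$,
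\begin{equation}\label{cheap}
\big\|\,|\cD g|_*\big\|_2\le R/2 .
\end{equation}

{\it Step 4}. We bound $\Phi$ from above by imitating a nearly optimal control for $Z$. Write $\Psi_\e=\Psi(aZ,D,\e)$. Apply (c) to a large multiple of the indicator of $\{\|aZ\|_\infty>\e\}$. We obtain a predictable functional $h_0$ of $\wh W$ such that, with $X=\wh Z+\Gamma*h_0$,
\[
\wh\EE|h_0|_*^2\le2\Psi_\e+2,\qquad\wh\PP\{\|aX\|_\infty>\e\}\le\eta/2 .
\]
Let $\bar X$ be $X$ truncated to the interval $[-\e/a,\e/a]$. Consider the strategy $h=\phi_r*h_0+\cD g$, where
\[
g=\big[K_r*(a\bar X)-\sigma\,(K_r*\bar X)\big]-\big[K_r*\wh M-\sigma\,(K_r*\wh Z)\big]-\cT\wh M-b .
\]
At a point $z$, the first bracket is bounded by $Cr^{-2}\e\,e(z)$. The second bracket equals
\[
\int_D\phi_r(z-z')\big(\sigma(z')-a(z)\big)\wh W(dz')+\big(a(z)-\sigma(z)\big)\,(K_r*\wh Z)(z),
\]
and $|\sigma(z')-a(z)|\le e(z')$ on the support of the integrand. So \eqref{small} follows from \eqref{var} and Lemma \ref{thr}. By \eqref{cheap},
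\[
\wh\EE|h|_*^2\le\big(\sqrt{2\Psi_\e+2}+R\big)^2 .
\]

We have $\phi_r*h_0=K_r*X-K_r*\wh Z$. On the event $\{\|aX\|_\infty\le\e\}$, where $\bar X=X$, this yields
\begin{align*}
\wh M+\Gamma*(\sigma h+b)=\phi_r*(aX)&+\big[\wh M-\phi_r*\wh M-\Gamma*\cT\wh M\big]\\
&+\Gamma*(\sigma\cD g-g).
\end{align*}
Hence the left-hand side has norm at most $(1+2\eta)\e$ with probability at least $1-\eta$. By Lemma \ref{crit},
\[
(1-\eta)\,\Phi\big((1+3\eta)\e\big)\le\tfrac12\big(\sqrt{2\Psi_\e+2}+R\big)^2+\log2 .
\]
Multiply by $\e^Q$ and use \eqref{gauss}. Since $|\int a^Q-\int\sigma_0^Q|\le C\eta$, letting $\eta\to0$ gives $\limsup\e^Q\Phi(\e)\le\lambda\int_D\sigma_0^Q$.

{\it Step 5}. Finally, assume $\omega(\e)=o(\e^{\gamma_*})$, so that $\omega r^{-s}\to0$. Let
\[
\mathcal B(v,R)=\{w\in C(D):\|w\|_\infty\le v\}+R\mathcal K .
\]
This set is closed, convex and symmetric. With the Gaussian field $Z^0=M^{\sigma_0}$, define the events
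\[
B_1=\{\phi_r*Z^0\in\mathcal B(\e,R)\},\qquad B_2=\{aZ-\phi_r*Z^0\in\mathcal B(2\eta\e,R)\}.
\]

To estimate $\PP(B_1)$, let $A=\{\|u\|_\infty<\e\}$ and $\wh\PP=\PP(\cdot\,|A)$, and take $h$ from (b). Under $\wh\PP$ we have $\phi_r*Z^0=\phi_r*u-\Gamma*k$, where
\[
k=\phi_r*b+\int_D\phi_r(\cdot-z')(\sigma-\sigma_0)(z')\wh W(dz')+\phi_r*\big((\sigma-\sigma_0)h\big).
\]
By \eqref{var}, \eqref{CM} and the upper bound of Theorem \ref{order},
\[
\wh\EE|k|_*^2\le C\big(r^{-2s}+\omega^2r^{-d-2}+\omega^2r^{-2s}\Phi(\e)\big)=o(\e^{-Q}).
\]
Thus $\wh\PP(B_1)\to1$, and $\PP(B_1)\ge\frac12\PP(A)$ for small $\e$.

To estimate $\PP(B_2)$ we work under $\PP$, and we apply Lemma \ref{div} with the constant coefficient $1$. For small $\e$ the field $aZ$ satisfies the hypothesis of Lemma \ref{thr} with constants independent of $a$, because ${\rm Lip}(a)\rho\le\rho^\alpha$ when $\rho\le2r$. Let $g=\cT(aZ)+K_r*(aZ-Z^0)$. Then
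\[
aZ-\phi_r*Z^0=\big[aZ-\phi_r*(aZ)-\Gamma*\cT(aZ)\big]+\Gamma*(g-\cD g)+\Gamma*\cD g .
\]
We also have
\begin{align*}
K_r*(aZ-Z^0)(z)&=\int_DK_r(z-z')\big(a(z')-a(z)\big)Z(z')\,dz'\\
&\quad+\int_D\phi_r(z-z')\big(a(z)-\sigma_0(z')\big)W(dz').
\end{align*}
In $L^p(\Omega)$ the first integral is $O(r^{-1})=o(\ell^{\alpha-2})$, and the second is controlled by \eqref{var}. So $g$ satisfies \eqref{small}. By \eqref{cheap} and Lemma \ref{thr}, $\PP(B_2)\ge\frac12$.

It now follows from (i) that
\[
\tfrac14\PP(A)\le\PP(B_1\cap B_2)\le\PP\big\{aZ\in\mathcal B\big((1+2\eta)\e,2R\big)\big\}.
\]
By (iii), and since $2Q/(Q+2)\ge1$, the set $2R\mathcal K$ is covered by $\exp(C\eta\e^{-Q})$ balls of radius $\eta\e$. By Anderson's inequality, a translated ball has no greater Gaussian measure than the centered one. Therefore
\[
\Phi(\e)\ge\Psi\big(aZ,D,(1+3\eta)\e\big)-C\eta\e^{-Q}-\log4 .
\]
Using \eqref{gauss} and letting $\eta\to0$, we get $\liminf\e^Q\Phi(\e)\ge\lambda\int_D\sigma_0^Q$.
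\end{proof}

\section{Examples}

We now return to equation \eqref{Eq}. The results also apply to tubes around a deterministic function $\zeta\in C^{1,2}(D)$. Let $u$ be a continuous mild solution started from $\zeta(0,\cdot)$. Assume that, in a neighborhood of the graph of $\zeta$, the drift is bounded and $\sigma$ lies between two positive constants. After changing the coefficients beyond the exit time from a fixed tube, $u-\zeta$ satisfies ({\bf H2}) with drift $b-L\zeta$. It satisfies ({\bf H3}) with
\[
\sigma_0(z)=\sigma(z,\zeta(z)),\qquad\omega(\e)=\sup_{z\in D,\ |y|\le\e}|\sigma(z,\zeta(z)+y)-\sigma_0(z)| .
\]
So, if $\omega(\e)=o(\e^{\gamma_*})$, then
\begin{equation}\label{tube}
\lim_{\e\to0}\e^Q\log\PP\{\|u-\zeta\|_\infty<\e\}=-\lambda\int_D\sigma(z,\zeta(z))^Qdz .
\end{equation}

\subsection{White noise and the Riesz and Bessel kernels}

\noindent(A) \textit{White noise}. Here $d=\beta=1$ and $f=\delta_0$. The order $\e^{-6}$ holds for every measurable $\sigma$ as above. Formula \eqref{tube} holds if $\sigma$ is continuous in $u$ uniformly in $(t,x)$, and in particular for any Lipschitz constant. For example, let $\zeta>0$. The limit is $-\lambda\int_D\zeta^6$ for the parabolic Anderson model $\sigma(u)=u$, and it is $-\lambda\int_D\zeta^3$ for super-Brownian motion, $\sigma(u)=\sqrt u$.

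\medskip
\noindent(B) \textit{Riesz kernel}. Let $0<\beta<2\wedge d$ and $\mu_k=|2\pi k|^{\beta-d}$ for $k\ne0$. Then $f$ is a multiple of $|x|^{-\beta}$ plus a bounded function, so ({\bf H1}) holds once $\mu_0$ is large enough. Suppose that $\sigma$ is Lipschitz in $u$, uniformly in $(t,x)$.

If $d=1$, then $\gamma_*<1$ and \eqref{tube} holds with $Q=6/(2-\beta)$. If $d=2$, then $\gamma_*=1$ and $\Phi(\e)$ has exact order $\e^{-8/(2-\beta)}$. If $d\ge3$, Theorem \ref{order} gives
\begin{equation}\label{high}
c\,\e^{-8/(2-\beta)}\le\Phi(\e)\le C\,\e^{-2(d+2)/(2-\beta)}.
\end{equation}

\noindent(C) \textit{Bessel kernel}. The periodized Bessel kernel is positive and has coefficients $\mu_k=(1+|2\pi k|^2)^{-s}$. It satisfies ({\bf H1}), so the conclusions of (B) hold, with the same $\lambda$.

\subsection{Optimality of the exponent $\gamma_*$}

Let $\varphi$ be smooth and odd, with $|\varphi|\le1$, supported in $\{\frac12<|y|<1\}$, and equal to one on $[0.6,0.9]$. For $\gamma>0$ and $0<\kappa\le\frac12$, define
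\begin{equation}\label{ex}
\sigma(t,y)=1+\kappa\sum_{n\ge1}2^{-n\gamma}\varphi(2^ny)\sin(\nu_nt),\qquad\nu_n=2^{n(\gamma+3/\alpha)}.
\end{equation}
The terms have disjoint supports in $y$. So $\sigma$ is continuous, takes values in $[\frac12,\frac32]$, and satisfies $\omega(\e)\le C\e^\gamma$ with $\sigma_0=1$. For $\gamma=1$ it is Lipschitz in $y$, with constant $O(\kappa)$.

\begin{theorem}\label{sharp}
Assume ({\bf H1}) and let $0<\gamma<\gamma_*$. Every mild solution of \eqref{Eq} with $b=0$ and $\sigma$ given by \eqref{ex} satisfies
\[
\lim_{\e\to0}\frac{\log\Phi(\e)}{\log(1/\e)}=Q-2(\gamma_*-\gamma)=\frac4\alpha-2+2\gamma .
\]
\end{theorem}

\begin{proof}
The lower bound is contained in Theorem \ref{order}. For the upper bound we may take $\e=2^{-n}$, by monotonicity. Fix $\frac23\alpha<\alpha'<\alpha''<\alpha$ and put $r=\e^{1/\alpha'}$. We use a deterministic control that is constant in space:
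\[
h(t)=-\e^{1-\gamma}r^{-2}\sin(\nu_nt),\qquad|h|_*^2\le C\e^{2-2\gamma-4/\alpha'} .
\]
The choice of $\nu_n$ gives $\|\Gamma*h\|_\infty=o(\e)$. Let $\wh\PP$ be the measure in (a). By \eqref{holder} and Kolmogorov's criterion, with $\wh\PP$-probability at least $\frac12$ we have
\[
\|\wh M-\phi_r*\wh M\|_\infty+r^2\|K_r*\wh M\|_\infty\le Cr^{\alpha''}=o(\e).
\]
We work on this event.

Let $w=\phi_r*\wh M+\Gamma*((\sigma-1)h)$, so that $\|u-w\|_\infty=o(\e)$. Introduce the barrier
\[
m(t)=\tfrac34\e+\kappa\e r^{-2}\int_0^t\big(\tfrac12-\sin^2(\nu_n\tau)\big)d\tau=\tfrac34\e+o(\e).
\]
For large $n$, at every point where $|w-m|\le\e/10$ we have $u\in[0.6\e,0.9\e]$. At such points $(\sigma-1)h=-\kappa\e r^{-2}\sin^2(\nu_nt)$, and hence
\[
L(w-m)=K_r*\wh M-\tfrac12\kappa\e r^{-2}<0 .
\]
The function $y=w-m$ is continuous and negative at time zero, and $Ly$ is bounded. Until $\max_xy$ reaches $\e/10$,
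\[
\frac d{dt}\int(y^+)^2dx\le2\int y^+Ly\,dx\le0 .
\]
So $y^+$ vanishes up to that time, the level $\e/10$ is never reached, and $w\le m$ on $D$. Since $\varphi$ is odd, the same argument gives $-w\le m$. Thus $\|u\|_\infty<\e$ on our event, and \eqref{ent} yields $\Phi(\e)\le C\e^{2-2\gamma-4/\alpha'}$. It remains to let $\alpha'\to\alpha$.
\end{proof}

When $d\ge3$ we may take $\gamma=1$. The left-hand exponent in \eqref{high} is then attained by coefficients with arbitrarily small Lipschitz constant, while the right-hand one is attained by $\sigma\equiv1$. So neither exponent can be improved in this class. The coefficient \eqref{ex} depends on time, and we have not determined the exponent for general time-independent Lipschitz coefficients when $d\ge3$. Nor have we decided the existence of the limit for Lipschitz coefficients in the borderline dimension $d=2$.

\end{document}
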